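\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\sac}{sac}

\title{Avoidance Coupling at Full Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how many simple random walks, moving in turns, can be coupled on a graph so that they never collide. Counting visits to a vertex of maximal degree $\Delta$ gives the upper bound $2|E|/\Delta$. We show that this bound is attained up to a factor $1-o(1)$ on every $N$-vertex graph whose minimal degree $d$ satisfies $d^2/\Delta\ge(\log N)^{121}$, provided that deleting six vertices can neither disconnect the graph nor change whether it is bipartite. Nothing is assumed about expansion or mixing time. In particular, the walks can occupy almost all vertices of any connected vertex-transitive graph of degree at least $(\log N)^{121}$.
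\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with $N$ vertices, minimal degree $d$ and maximal degree $\Delta$. Write $P$ for the transition matrix of its simple random walk and $\pi(v)=\deg(v)/2|E|$ for the stationary distribution. A \emph{simple avoidance coupling} (SAC) of $k$ walks on $G$ is a family of random vertices $(X^i_t)_{i\in[k],t\in\Z}$ such that
\begin{gather}
(X^i_t)_{t\in\Z}\text{ is a simple random walk for each }i,\label{eq:walk}\\
X^i_t\notin\{X^j_{t-1},X^j_t\}\text{ almost surely, for all }t\text{ and all }i<j.\label{eq:avoid}
\end{gather}
Thus the walkers move in a fixed cyclic order and never step on an occupied vertex. Denote the largest possible $k$ by $\sac(G)$.

The notion is due to Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW}, and the basic problem is to find $\sac(G)$. Each walk spends a fraction $\pi(v)$ of its time at $v$, so
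\begin{equation}\label{eq:upper}
\sac(G)\le 1/\pi_{\max}=2|E|/\Delta .
\end{equation}
For the complete graph, Feldheim \cite{F} obtained $\sac(K_N)\ge\lceil N/4\rceil$. On other graphs the literature is mostly concerned with the existence of two avoiding walks \cite{BP,I}.

Call $G$ \emph{sturdy} if deleting any six or fewer vertices leaves a connected graph, which is bipartite only if $G$ is. Our main result is that on sturdy graphs of large degree, \eqref{eq:upper} is asymptotically the only obstruction.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that if $G$ is sturdy and $D:=d^2/\Delta\ge(\log N)^{121}$, then
\[
\big(1-CD^{-1/120}\big)\frac{2|E|}{\Delta}\le\sac(G)\le\frac{2|E|}{\Delta}.
\]
\end{thm}

For regular graphs this means that nearly every vertex is occupied.

\begin{thm}\label{thm:regular}
Let $G$ be connected and $d$-regular, with $d\ge(\log N)^{121}$. If $G$ is sturdy or vertex-transitive, then $\sac(G)\ge(1-Cd^{-1/120})N$.
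\end{thm}

To deduce Theorem~\ref{thm:regular}, it suffices to check that a connected vertex-transitive graph with $d>18$ is sturdy. Its connectivity is at least $2(d+1)/3$ \cite[Theorem 3.4.2]{GR}. If it is not bipartite, every vertex has at most three neighbors on a shortest odd cycle, so this cycle has length at most $3N/d$. The image of the cycle under a random automorphism meets six given vertices with probability at most $18/d<1$.

Theorem~\ref{thm:main} covers all graphs with $d>N/2+3$. It also covers very slowly mixing graphs, such as a long chain of large equal cliques in which consecutive cliques are joined by seven disjoint edges. The case $G=K_N$ rules out an upper bound $cN$ with $c<1$, a possibility raised in \cite[Section 9]{AHMWW}.

\subsection{Markovian couplings and other limitations}

Our coupling comes from a duality argument, and we make no claim that it is Markovian. The theorem does not cover graphs of bounded degree. Sturdiness is used once, to ensure that a single walker cannot stop the others from mixing; we do not know whether it is necessary. We have not optimized the exponents.

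\section{Background}

In \cite{AHMWW} a SAC of $2^{\ell}$ walks is constructed on $K_{2^{\ell+1}+1}$. The bound $\lceil N/4\rceil$ follows from this and from the monotonicity in $N$ proved in \cite{F}. Bates and Sauermann \cite{BS} showed that $\sac(K_N)\le\lceil N-\log N\rceil$. Infeld \cite{I} studied a restricted class of couplings of two walks on other graphs. Bates and Podder \cite{BP} coupled two walks on regular graphs which exclude a certain subgraph, and on square-free graphs with $d\ge3$.

When $k>d$ a walker can be surrounded, and this has to be excluded forever without changing the law of any walk. We first build a process which is almost a SAC for a long block of time (Sections~\ref{sec:share} and~\ref{sec:block}). In it each vertex offers itself to groups of walkers according to a private schedule, a variant of the $1$-avoidance couplings of \cite{AHMWW}. We then pass to an exact coupling by duality (Section~\ref{sec:exact}). The difficulty there lies in very rare trajectories, and it is resolved by showing that the stationary flow can be steered around a moving obstacle (Section~\ref{sec:obst}).

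We quote two results.

\medskip\noindent\emph{Freedman's inequality} \cite{Fr}. A martingale with increments bounded by $B$ and total conditional variance at most $v$ deviates by $x$ from its initial value with probability at most $2\exp(-x^2/(2v+2Bx))$. We also apply this to independent sums.

\medskip\noindent\emph{The spread lemma} \cite{FKNP}, which sharpens \cite{ALWZ}. There is an absolute constant $C_0$ with the following property. Let $A$ be a random subset of a finite set, with $|A|\le \ell$ for some $\ell\ge2$ and $\Prob(S\subseteq A)\le\epsilon^{|S|}$ for all $S$. Retain each element of the ground set independently with a probability which is at least $C_0\epsilon\log\ell$. Then with probability at least $1/2$ the retained set contains a possible value of $A$.

\medskip
The way we prepare a distribution for the spread lemma, by conditioning on a maximal popular set, comes from \cite{ALWZ}. The martingale weights in Lemma~\ref{lem:round} are adapted from the online matching algorithm of \cite{BSVW}. Bounding gradients by entropy increments, as in \eqref{eq:energy}, is also a known device; see \cite{BDKY}.

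\section{Sharing the vertices}\label{sec:share}

Put $n=\lfloor D^{1/120}\rfloor$. By enlarging $C$ we may assume that $n$ exceeds any given absolute constant. Then $\log N\le n$ and $d\ge D\ge n^{120}$. Set
\begin{gather*}
\beta=n^{-1},\quad \eta=n^{-24},\quad \theta=n^{-27},\quad m=n^{25},\quad \Lambda=n^{40},\quad q=(1-2\beta)/m,\\
L=2n^2,\quad H=2L,\quad T=HN^5,\qquad \rho=e^{-n^5},\quad\tau=e^{-n^6},\quad\delta=e^{-n^7}.
\end{gather*}
Implicit constants are absolute, and $a=b\pm c$ means $|a-b|\le c$.

Let $w$ be the largest even integer with $w\pi_{\max}\le(1-10\beta)/m$. We shall couple $k=mw$ walks. As $\pi_{\max}\le1/d$, we have $k\ge(1-11\beta)/\pi_{\max}$, so this proves Theorem~\ref{thm:main}.

Divide the walkers into $m$ \emph{groups} of $w$ consecutive walkers. The \emph{load} which a group at positions $(x_i)$ puts on a vertex $y$ is
\[
\frac1w\sum_i\frac{P(x_i,y)}{\pi(y)} .
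\]
Each summand is at most $u_0:=2|E|/d^2$, and $u_0/w\le2m/D\le2n^{-95}$. A configuration is \emph{even} if all loads are at most $1+\beta$ and, when $G$ is bipartite, each group has $w/2$ walkers on each side. Independent samples from $\pi$, conditioned on the sides in the bipartite case, are even with positive probability by Freedman's inequality. Fix an even configuration for time $0$. Its positions need not be distinct.

\subsection{The schedule}

\begin{lem}\label{lem:word}
There is a random word in $\{0,\dots,m\}^L$ in which adjacent nonzero letters weakly increase, and in which, for each $g\in[m]$, the $L$ indicators of the letter $g$ are independent Bernoulli$(q)$ variables.
\end{lem}

\begin{proof}
For each $g$ and each $S\subseteq[L]$ with $|S|\ge2$, give probability $q^{|S|}(1-q)^{L-|S|}$ to the word which is $g$ on $S$ and $0$ elsewhere. This uses probability at most $mL^2q^2\le\beta$. With probability $q(1-q)^{L-1}mL/(L-1)\le1-\beta$, choose a uniform set of groups $g_1<\dots<g_{L-1}$ and output a uniform cyclic rotation of $(0,g_1,\dots,g_{L-1})$. Otherwise output the zero word. Every nonempty set of occurrences of $g$ has the required probability, hence so does the empty set.
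\end{proof}

Independently for each $(t,v)\in\Z\times V$, sample such a word, and \emph{mark} $(t,v)$ with probability $\beta$. Let $t'\le t$ be the last marked time of $v$. If $1\le t-t'\le L$, we say that $v$ is \emph{active} at time $t$, and it shows letter number $t-t'$ of the word at $(t',v)$. Otherwise it shows $0$. Let $I^g_t(v)$ indicate that $v$ shows $g$ at time $t$. The set \emph{offered} to group $g$ is
\[
O^g_t=\{v: I^g_t(v)=1,\ I^g_{t-1}(v)=0\}.
\]
Consecutive nonzero letters come from one word. Therefore
\begin{equation}\label{eq:disjoint}
O^g_t\cap O^h_t=\emptyset\ \ (g\ne h),\qquad O^g_t\cap O^h_{t-1}=\emptyset\ \ (g\le h).
\end{equation}
A marked point is offered to nobody. We omit $g$ when the group is fixed.

Let $\mathcal F_s$ be generated by the marks and words up to time $s$. Given $\mathcal F_s$ and all marks, the variables $I_t(v)$ of one group are independent. Each of them is either deterministic or Bernoulli$(q)$, the latter exactly when it is read from a word later than $s$. If $t\ge s+H$, then $O_{t+1}$ is independent of $\mathcal F_s$ and contains each vertex independently with some probability $p$, which does not depend on $t$, $v$ or $g$.

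\begin{lem}\label{lem:sched}
Let $t\ge s+H$, let $S\subseteq(s,t-1]$, and let $A=\{v\in O_u\text{ for all }u\in S\}$. Whenever $\Prob(A\mid\mathcal F_s)>0$,
\[
(1-2q)(1-\beta)q\le\Prob(v\in O_{t+1}\mid\mathcal F_s,A)\le(1-\beta)q .
\]
In particular $p$ lies between these bounds.
\end{lem}

\begin{proof}
Condition on $\mathcal F_s$. The set $S$ has no two consecutive elements, so the probability of $A$ given the marks is the product over $u\in S$ of the probabilities that $I_u(v)=1$ and $I_{u-1}(v)=0$. For $u>t-L$ this factor is $0$ if $v$ is inactive at $u$. Otherwise it is $q$ or $q(1-q)$, according as $u-1$ is marked or not.

Thus adding a mark in $(t-L,t]\setminus S$ does not decrease the product. This set has at least $L/2$ elements, so given $A$ it contains no mark with probability at most $(1-\beta)^{L/2}\le q$. The mark at $t+1$ is independent of $A$ and of the earlier marks. Finally, given $A$ and marks which make $v$ active at $t+1$, we have $v\in O_{t+1}$ with probability $q$ or $q(1-q)$.
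\end{proof}

\subsection{The matching}

The members of a group divide their offered set by the following procedure.

\begin{lem}\label{lem:round}
Let $(z_{iy})$ be a nonnegative matrix with at most $N$ rows, row sums $1$, column sums at most $1-\beta$ and entries at most $10m/d$. There is a random procedure which aborts with probability at most $\delta^2$, and otherwise succeeds and outputs distinct columns $y_i$, such that
\[
(1-\theta)z_{iy}-\delta\le\Prob(\text{success},\,y_i=y)\le(1+2\theta)z_{iy}.
\]
Moreover, for any numbers $0\le a_{iy}\le u$,
\[
\Prob\Big(\text{success},\ \sum_i a_{iy_i}>(1+3\theta)\sum_{i,y}z_{iy}a_{iy}+\Lambda u/2\Big)\le\delta^2 .
\]
\end{lem}

\begin{proof}
Start with $c_y=1$ for all $y$ and treat the rows in order. At row $i$ let $Z_i=\sum_yz_{iy}c_y$. If $|Z_i-1|>\theta$, abort and freeze all variables. Otherwise choose $y_i=y$ with probability $f_y=z_{iy}c_y/Z_i$, set $c_{y_i}=0$, and divide every other $c_y$ by $1-f_y$.

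While $c_y>0$, row $i$ lowers $1/c_y$ by $z_{iy}/Z_i$. The bound on column sums gives inductively $c_y\le2n$ and $f_y\le4nz_{iy}\le1/2$. Each $c_y$ is a martingale.

For $0\le v_y\le u$, the increment of $\sum_y v_yc_y$ at row $j$ is $\E\xi-\xi$, where $\xi=v_{y_j}c_{y_j}/(1-f_{y_j})\le4nv_{y_j}$ and the expectation is conditional on the past. The increments are thus $O(nu)$, and the total conditional variance is $O(n^3u\sum_y v_y)$. Take $v_y=z_{iy}$. By Freedman's inequality we abort at row $i$ with probability $\exp(-\Omega(\theta^2d/(n^3m)))\le\delta^2/N$. The bounds on the marginals follow from $\E c_y=1$ and $c_y\le 2n$.

For the last claim, the quantity
\[
\sum_{i\le j}Z_ia_{iy_i}+\sum_y\Big(\sum_{i>j}z_{iy}a_{iy}\Big)c_y,
\]
evaluated after row $j$, is a martingale starting at $\mu=\sum z_{iy}a_{iy}$. The inner sums are at most $u$ and decrease with $j$. As before, the increments are $O(nu)$ and the total conditional variance is $O(n^3u\mu)$. The martingale ends above $(1+\theta)\mu+\Lambda u/4$ with probability $\exp(-\Omega(\theta\Lambda/n^3))\le\delta^2$.
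\end{proof}

\section{Avoiding a moving obstacle}\label{sec:obst}

Let $t_1=t_0+T$. For stochastic matrices $(K_t)_{t_0\le t<t_1}$ put $\pi_t=\pi K_{t_0}\cdots K_{t-1}$. We call the sequence \emph{fair} if:
\begin{itemize}
\item[(F1)] $K_t\le(1+\eta)P$, and the nonzero entries of $K_t$ are at least $1/(4N)$;
\item[(F2)] $\pi_t\le(1+\eta)\pi$, and $\pi_{t+1}(z)\ge(1-\eta)\pi(z)$ whenever column $z$ of $K_t$ is nonzero;
\item[(F3)] for every $\psi:V\to[0,N^2]$, the function $K_{t_0}\cdots K_{t_1-1}\psi$ is within $\eta$ of a constant (of a constant on each side, if $G$ is bipartite).
\end{itemize}
Suppose that a few vertices are forbidden at each time. If we simply renormalize $P$, a forbidden set which lingers at a bottleneck may pump mass through it. The next lemma shows that this can be prevented.

\begin{lem}\label{lem:obst}
Let $B_t\subseteq V$ satisfy $|B_t|\le4$, with $B_t=\emptyset$ unless $t_0<t\le t_1$. Suppose that each $C_t:=B_{t-1}\cup B_t\cup B_{t+1}$ has at most six elements. Then there is a fair sequence such that $K_t(x,B_{t+1})=0$ and $K_t\le(1+20/d)P$, and such that $K_t=P$ whenever $C_t=\emptyset$.
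\end{lem}

\begin{proof}
Call $(t,x)$ \emph{open} if $x\notin B_t$. At time $t_0$ place a token on each end of each edge. Suppose that a token of the edge $xz$ is at $(t,x)$. It \emph{crosses} to $(t+1,z)$ if both points are open. Otherwise it \emph{waits} until $(t+2,x)$.

At most four tokens wait from $(t,x)$ to $(t+2,x)$. Indeed, if $(t,x)$ is open their edges lead to $B_{t+1}$, and if it is not, they were already waiting at $(t-2,x)$.

Let $x\sim z$, with $(t,x)$ and $(t+1,z)$ open. Exactly one token crosses from the first point to the second, unless that token is waiting from $(t-1,z)$ to $(t+1,z)$, which requires $z\in B_{t-1}$. Hence at an open point all but at most $8$ outgoing edges are crossed, and after time $t_0$ so are all but at most $8$ incoming edges.

We now replace waiting by walking. A \emph{job} at $x$ is an interval $[u,v]$ of positive even length such that $(u,x)$ and $(v,x)$ are open, while $(u+2,x),(u+4,x),\dots,(v-2,x)$ are not. Every maximal waiting period starts and ends at open points, so it splits into jobs. To perform a job, choose $z$ uniformly among the neighbors for which both $(u,x)\to(u+1,z)$ and $(v-1,z)\to(v,x)$ are crossed. There are at least $d-16$ choices. Step to $z$, split $[u+1,v-1]$ into jobs at $z$, perform these recursively, and step back to $x$. The recursion ends because the intervals shrink.

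Let $\nu$ be the maximum over $(t,z)$ of the expected number of jobs $[u,v]\supseteq[t,t+2]$ at $z$ with $u\equiv t\pmod 2$. Such a job either comes directly from a waiting token or is generated by a job at a vertex of $B_{t+1}$. Thus $\nu\le4+4\nu/(d-16)$, so $\nu\le5$.

All tokens now perform walks through open points. The expected number of them which move from $(t,x)$ to $(t+1,z)$ lies in $[1,1+11/d]$ if this edge was crossed, and is $0$ otherwise. For open $(t,x)$ let $K_t(x,\cdot)$ be proportional to these numbers. For the other $x$ let it be $P(x,\cdot)$ conditioned to miss $B_{t+1}$. Then $2|E|\pi_t(x)$ is the expected number of tokens at $(t,x)$, which at open points lies between $\deg(x)-8$ and $(1+11/d)\deg(x)$. This gives (F1), (F2) and $K_t\le(1+20/d)P$. If $C_t=\emptyset$, every edge is crossed at this step and no job starts at $t$ or ends at $t+1$, so $K_t=P$.

For (F3) let $\psi_{t_1}=\psi$ and $\psi_t=K_t\psi_{t+1}$, and suppose first that $G$ is not bipartite. The crossed edges between times $t$ and $t+1$ contain the bipartite double cover of $G-C_t$, which is connected because $G$ is sturdy. Every other open point is joined to this cover by a crossed edge. On crossed edges $\pi_t(x)K_t(x,z)\ge N^{-2}$. Cauchy--Schwarz along paths of length at most $2N$ gives
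\begin{align*}
\operatorname{Var}_{\pi_{t+1}}\psi_{t+1}&\le2N^3\sum_{x,z}\pi_t(x)K_t(x,z)\big(\psi_{t+1}(z)-\psi_t(x)\big)^2\\
&=2N^3\big(\operatorname{Var}_{\pi_{t+1}}\psi_{t+1}-\operatorname{Var}_{\pi_t}\psi_t\big).
\end{align*}
So each step contracts the variance by $1-1/(2N^3)$, and $N^5$ steps suffice for (F3). If $G$ is bipartite, apply the same argument to each of the two parity classes of space-time points.
\end{proof}

In particular $P,P,\dots$ is fair. Let $P^{y}$ denote $P$ conditioned not to move to $y$. The sequence $P^y,P,P,\dots$ is fair as well, since $P\le P^y\le(1+2/d)P$ outside column $y$, and $\pi(y)P(y,z)\le\pi(z)/d$.

\section{Running one block}\label{sec:block}

\subsection{The simulation}

Cut time into \emph{blocks} $[t_0,t_1]=[bT,(b+1)T]$, $b\ge0$. \emph{Step $t$} is the move from time $t$ to time $t+1$. Let $s(t)$ be the multiple of $H$ with $s(t)+H\le t<s(t)+2H$. For each multiple $s\ge-H$ of $H$, the \emph{state} $\omega_s$ records $\mathcal F_s$, everything done in the steps before $s$, and the weights (defined below) of the steps before $s+H$. A \emph{history} is a walk in $G$ starting at time $0$.

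Before each block we make two choices, as functions of $\omega_{t_0-H}$. They are specified in Section~\ref{sec:exact}.
\begin{itemize}
\item We may \emph{reroute} one walker, replacing its history up to time $t_0$ by a prescribed walk with the same starting point. Its former self stays in the simulation as a dummy until time $t_0$, and is then discarded.
\item We give each walker $i$ a \emph{rule}: a distribution $Q_i(\gamma,\cdot)$ for its next position, for every history $\gamma$ ending at a time in $[t_0,t_1)$. Rules are at most $4P$, and their nonzero entries are at least $1/(4N)$. With at most one exception the walkers are \emph{ordinary}, meaning that their rule is one common fair sequence $(K_t)$.
\end{itemize}
Thus $\omega_s$ determines a walker's history up to time $s$, or up to $s+H$ if it has just been rerouted or if $s=-H$. We call this its \emph{known} history.

For step $t$ we draw \emph{weights}: distributions $W_i(\gamma,\cdot)=(1\pm\eta)Q_i(\gamma,\cdot)$, for all $i$ and all $\gamma$ which extend to time $t$ the history known at $s(t)$. They are drawn with fresh randomness, from a law which depends only on $t$ and $\omega_{s(t)}$ and is chosen in Section~\ref{sec:acc}. The step is \emph{balanced} if $W_i(\gamma,O_{t+1})=(1\pm\theta)p$ for all these $i,\gamma$, where $O$ refers to the group of $i$.

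A group with actual histories $\gamma_i$ moves as follows. If $W_i(\gamma_i,O_{t+1})=(1\pm\theta)p$ for all its members, put
\[
z_{iy}=W_i(\gamma_i,y)\1\{y\in O_{t+1}\}/W_i(\gamma_i,O_{t+1}).
\]
If in addition its loads are at most $1+4\beta$, then
\begin{equation}\label{eq:column}
\sum_i\frac{W_i(\gamma_i,y)}{(1-\theta)p}\le\frac{(1+\eta)^2(1+4\beta)w\pi_{\max}+5/d}{(1-\theta)p}\le1-\beta,
\end{equation}
and the group moves by Lemma~\ref{lem:round}. When that procedure succeeds, the step is \emph{smooth} for the group. If $z$ is defined but some load is too large, the members move independently according to $z$. If $z$ is undefined or the procedure aborts, they move independently according to their weights. By \eqref{eq:disjoint}, no collisions occur in a run of steps which are smooth for all groups.

Freedman's inequality and a union bound over at most $kN^{2H}$ pairs $(i,\gamma)$ show that, given $\omega_{s(t)}$ and any values of the weights, step $t$ is unbalanced with probability at most $\delta^2$. Call $\omega_s$ \emph{regular} if, given $\omega_s$, the steps in $[s,s+H)$ are all balanced with probability at least $1-\delta$. The state $\omega_{-H}$ is regular, and by Markov's inequality
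\begin{equation}\label{eq:regular}
\Prob(\omega_s\text{ is not regular}\mid\omega_{s-H})\le H\delta .
\end{equation}

Given $\omega=\omega_{t_0-H}$, an extension of a walker's known history to time $t_0$ is an \emph{admissible prefix} if its new steps have positive weights and, with positive conditional probability, all its new points are offered to the walker's group.

\begin{prop}\label{prop:block}
The laws of the weights can be chosen so that the following hold, conditionally on any regular $\omega=\omega_{t_0-H}$.
\begin{itemize}
\item[(a)] For each $i$, the simulated history up to $t_1$ is within total variation distance $\tau$ of the history obtained by running the simulation up to $t_0$ and then following $Q_i$.
\item[(b)] Let $\gamma$ be an admissible prefix of walker $i$ and let $v\ne\gamma_{t_0}$. With probability at least $\rho$, the walker follows $\gamma$ and $(t_0,v)$ is marked.
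\item[(c)] Outside an event of probability $\tau$, if the configuration at $t_0$ is even, then all steps of the block are smooth, $\omega_{t_1-H}$ is regular, and the configuration at $t_1$ is even, whether or not a walker is rerouted.
\end{itemize}
\end{prop}

\subsection{The simulation is accurate}\label{sec:acc}

We use the following remark twice. If $f$ has median $0$ under a distribution $Q$, then there is a function $\chi$ with
\begin{equation}\label{eq:sign}
|\chi|\le1,\qquad Q(\chi)=0,\qquad \chi f=|f| .
\end{equation}
Indeed, take the sign of $f$, with a suitable constant value on $\{f=0\}$.

Condition on a regular $\omega_s$, let $s(t)=s$, and fix the weights of all steps up to $t$. Let $\zeta$ extend the known history of walker $i$ by $j$ steps, ending by time $t+1$. Write $A_\zeta$ for the event that the walker follows $\zeta$, and $E_\zeta$ for the event that the $j$ new points are offered to its group. Write $W(\zeta)$ for the product of the $j$ weights.

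With probability at least $1-2\delta$ the schedule makes all steps in $[s,t]$ balanced. Given such a schedule and the past, the walker moves from a history $\gamma$ to $y$ with probability $(1\pm4\theta)W_i(\gamma,y)\1\{y\text{ is offered}\}/p\pm\delta$, whatever the loads are. Since $W_i/p\le1$ and $H\theta=o(\eta)$,
\begin{equation}\label{eq:product}
\Prob(A_\zeta)=(1\pm\eta/20)\,W(\zeta)\,p^{-j}\,\Prob(E_\zeta)\pm O(H\delta).
\end{equation}
This remains true if $A_\zeta$ and $E_\zeta$ are both intersected with an event of the schedule.

For (b), note that an admissible prefix has new points at no more than $H$ vertices. At each of them, every possible pattern of marks and indicators during $(t_0-H,t_0]$ has probability at least $(\beta q)^H$. The mark at $(t_0,v)$ is independent of $E_\gamma$. By \eqref{eq:product}, the probability in (b) is at least $\frac12\beta(8N)^{-H}(\beta q)^{H^2}-O(H\delta)\ge\rho$.

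Now let $\gamma$ end at time $t$, and let $y$ be a neighbor of $\gamma_t$. The schedules of different vertices are independent and $y\ne\gamma_t$, so Lemma~\ref{lem:sched} gives $\Prob(E_{\gamma y})=(1\pm3q)p\,\Prob(E_\gamma)$. Hence
\begin{equation}\label{eq:ratio}
\Prob(A_{\gamma y})=(1\pm\eta/4)\,W_i(\gamma,y)\,\Prob(A_\gamma)\pm O(H\delta).
\end{equation}
We choose the laws of the weights in order of increasing $t$. Inequality \eqref{eq:ratio} survives averaging over the earlier weights. Consider the error vector
\[
e(i,\gamma,y)=\Prob(A_{\gamma y})-Q_i(\gamma,y)\Prob(A_\gamma)
\]
and a test vector $f$ with entries in $[-1,1]$. As $\sum_ye(i,\gamma,y)=0$, we may subtract from $f(i,\gamma,\cdot)$ its median under $Q_i(\gamma,\cdot)$. Choose $W_i=(1-\eta\chi)Q_i$, with $\chi$ as in \eqref{eq:sign}. By \eqref{eq:ratio}, the pair $(i,\gamma)$ contributes at most
\[
-\tfrac\eta2\,\Prob(A_\gamma)\,Q_i(\gamma,|f|)+O(NH\delta)
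\]
to $\langle f,e\rangle$. Thus $\langle f,e\rangle\le\delta N^{O(H)}\le\delta^{1/2}$. By the minimax theorem there is a law for the weights of step $t$ under which
\begin{equation}\label{eq:accurate}
\sum_{i,\gamma,y}|e(i,\gamma,y)|\le\delta^{1/2}.
\end{equation}
We use this law, and take $W_i=Q_i$ if $\omega_s$ is not regular. Summing \eqref{eq:accurate} and \eqref{eq:regular} over the $T$ steps gives (a).

\subsection{The walks do not crowd}

It remains to prove (c). Fix a group. In this subsection ``smooth'' refers to this group, and sums over $i$ run over its ordinary members. For $\phi:V^2\to[0,u]$ put
\begin{gather*}
Z_t(\phi)=\frac1w\sum_i\phi(X^i_t,X^i_{t+1}),\qquad M_t(\phi)=\frac1w\sum_{i,z}K_t(X^i_t,z)\phi(X^i_t,z),\\
\langle\phi\rangle_t=\sum_{x,z}\pi_t(x)K_t(x,z)\phi(x,z).
\end{gather*}

\paragraph{One step.} Condition on $\omega_{s(t)}$, the weights up to step $t$, the marks and the group's indicators up to time $t$, and the group's random choices before step $t$. This determines the group's histories. The $I_{t+1}(z)$ remain independent, with means at most $(1+3q)p$. On a smooth step, the sum $\sum z_{iy}\phi(X^i_t,y)$ is at most
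\[
\sum_y I_{t+1}(y)\sum_i\frac{W_i(\gamma_i,y)\phi(X^i_t,y)}{(1-\theta)p},
\]
and the inner sums are at most $u$ by \eqref{eq:column}. Apply Freedman's inequality to this sum, and then Lemma~\ref{lem:round}. Outside an event of probability $\delta$,
\begin{equation}\label{eq:one}
Z_t(\phi)\le(1+2\eta)M_t(\phi)+\Lambda u/w\qquad\text{if step $t$ is smooth.}
\end{equation}
Also, the conditional mean of $Z_t(\phi)\1\{\text{step $t$ is smooth}\}$ is at most $2M_t(\phi)$.

If step $t-1\ge t_0$ is smooth, then the loads at time $t-1$ are at most $1+4\beta$. By (F1) and (F2), $\sum_iK_{t-1}(X^i_{t-1},\cdot)\le\frac32w\pi_t$. Apply the previous paragraph at step $t-1$ to the function $(x,z)\mapsto\sum_{z'}K_t(z,z')\phi(z,z')$. Outside probability $\delta$,
\begin{equation}\label{eq:two}
M_t(\phi)\le2\langle\phi\rangle_t+\Lambda u/w\qquad\text{if step $t-1$ is smooth.}
\end{equation}
Combining the two bounds on means, we also get
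\begin{equation}\label{eq:mean}
\E\big[(Z_t(\phi)+M_t(\phi))\1\{\text{steps $t-1,t$ are smooth}\}\bigm|\omega_{s(t-1)}\big]\le9\langle\phi\rangle_t .
\end{equation}

\paragraph{Forecasts.} For a \emph{target} $(t^*,y)$ with $t_0<t^*\le t_1$, define
\[
\psi_{t^*}=P(\cdot,y)/\pi(y),\qquad \psi_t=K_t\psi_{t+1},\qquad\Psi_t=\frac1w\sum_i\psi_t(X^i_t)\qquad(t_0\le t\le t^*).
\]
Then $0\le\psi_t\le u_0$, and $\pi_t(\psi_t)\le1+\eta$ does not depend on $t$. The load on $y$ at time $t^*$ is at most $\Psi_{t^*}+\eta$, even if one walker is moved arbitrarily. If the configuration at $t_0$ is even, then (F1) and (F2) give $\Psi_{t_0}\le1+2\beta$. When $t^*=t_1$, (F3) improves this to $\Psi_{t_0}\le1+3\eta$. It therefore suffices to show that no forecast $\Psi$ rises by more than $\beta/2$.

Let $\nabla_t(x,z)=\psi_{t+1}(z)-\psi_t(x)$ and $\alpha_t=\langle|\nabla_t|\rangle_t$. We claim that
\begin{equation}\label{eq:energy}
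\sum_t\langle\nabla_t^2\rangle_t\le2u_0,\qquad\sum_t\alpha_t^2=O(n).
\end{equation}
The first sum telescopes to at most $\pi_{t^*}(\psi_{t^*}^2)$. For the second, $h(a)=a\log a$ satisfies $h(b)-h(a)-h'(a)(b-a)\ge(b-a)^2/(2a+2b)$. By Cauchy--Schwarz, $\alpha_t^2\le8\big(\pi_{t+1}(h\circ\psi_{t+1})-\pi_t(h\circ\psi_t)\big)$, which telescopes to $O(\log N)$.

Put $u_t=\eta\alpha_tw/\Lambda$. Let $\phi^+_t$ and $\phi^-_t$ be the positive and negative parts of $\nabla_t\1\{|\nabla_t|\le u_t\}$, and let $\phi^0_t=\1\{|\nabla_t|>u_t\}$. Let $\mathcal B$ be the event that, for some group, step and target, there is an imbalance or an abort, or \eqref{eq:one} or \eqref{eq:two} fails for one of
\[
\phi^+_t,\ \phi^-_t\ \ (u=u_t),\qquad\phi^0_t\ \ (u=1),\qquad(x,z)\mapsto\psi_{t+1}(z)\ \ (u=u_0).
\]
Then $\Prob(\mathcal B)\le N^{O(1)}\delta$.

For a multiple $s\in[t_0,t_1]$ of $H$, let $\mathcal A_s$ be the event that the configuration at $t_0$ is even, the steps in $[t_0,s)$ are smooth, and no forecast has exceeded its initial value by more than $\beta/2$ up to time $s$. Outside $\mathcal B$, a forecast which is at most $2$ rises by at most $5\eta$ in a smooth step, by \eqref{eq:one}. Since $H\eta=o(\beta)$, induction shows that on $\mathcal A_s\setminus\mathcal B$ the loads stay below $1+4\beta$ for the next $3H$ steps of the block. These steps are thus smooth, with increments at most $5\eta$.

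\paragraph{Many steps.} Fix a target. For $t_0+H<t<t^*$ put
\[
\Gamma_t=\min(\Psi_{t+1}-\Psi_t,\,5\eta)\,\1_{\mathcal A_{s(t-1)}},\qquad \E_t=\E[\,\cdot\mid\omega_{s(t-1)}].
\]
Write $\epsilon_t$ for any nonnegative variable with mean at most $\delta^{1/3}$. All quantities below are bounded by $N^{O(1)}$, so contributions from $\mathcal B$ and from irregular states are of this form. We claim that
\begin{equation}\label{eq:moments}
\E_t\Gamma_t\le\epsilon_t,\qquad \E_t\Gamma_t^2\le O\big(\eta\alpha_t^2+n^{64}\langle\nabla_t^2\rangle_t/w\big)+\epsilon_t .
\end{equation}
The first bound follows from \eqref{eq:accurate}, because $\nabla_t(x,\cdot)$ has mean zero under $K_t(x,\cdot)$. For the second we work on $\mathcal A_{s(t-1)}\setminus\mathcal B$. If $\alpha_t=0$, the increment vanishes there. Otherwise, using the mean zero property again,
\[
|\Psi_{t+1}-\Psi_t|\le\sum_\pm|Z_t(\phi^\pm_t)-M_t(\phi^\pm_t)|+(Z_t+M_t)(|\nabla_t|\phi^0_t).
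\]
By \eqref{eq:two} and \eqref{eq:one}, $\xi=Z_t(\phi_t^\pm)-M_t(\phi_t^\pm)$ lies in $[-3\alpha_t,7\eta\alpha_t]$. By \eqref{eq:accurate} its conditional mean is $\pm\epsilon_t$. Hence $\E_t|\xi|\le14\eta\alpha_t+\epsilon_t$ and $\E_t\xi^2\le42\eta\alpha_t^2+\epsilon_t$ on $\mathcal A_{s(t-1)}$.

For the last term, $\langle\phi^0_t\rangle_t\le\alpha_t/u_t=n^{64}/w$. So \eqref{eq:two} and \eqref{eq:one} give $(Z_t+M_t)(\phi^0_t)=O(n^{64}/w)$. By Cauchy--Schwarz, the square of the last term is $O(n^{64}/w)\cdot(Z_t+M_t)(\nabla_t^2)$. Now \eqref{eq:mean} completes the proof of \eqref{eq:moments}.

Outside probability $O(T\delta^{1/6})$, all the $\epsilon_t$ in \eqref{eq:moments} are at most $\delta^{1/6}$. Then \eqref{eq:energy} gives
\[
\sum_t\E_t\Gamma_t^2=O(n^{-23}+n^{64-95})\le n^{-22}.
\]
Restrict $t$ to one residue class modulo $3H$. Each $\Gamma_t$ is determined by $\omega_{s(t+3H-1)}$. With $\lambda=n^{11}$ we have $\lambda\Gamma_t\le1$, and $e^x\le1+x+x^2$ for $x\le1$. So the exponentials of the partial sums of
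\[
\lambda\Gamma_t-\lambda\E_t\Gamma_t-\lambda^2\E_t\Gamma_t^2
\]
form a supermartingale. By the maximal inequality, outside a further probability $O(e^{-n^7})$, no partial sum of the $\Gamma_t$ in this class exceeds $n^{-4}$.

Take a union bound over classes, targets and groups, and include $\mathcal B$ and \eqref{eq:regular}. The total exceptional probability is below $\tau$. Outside the exceptional event, $\mathcal A_s$ implies that up to time $s+H$ no forecast rises by more than $3Hn^{-4}+5\eta(H+1)<\beta/2$. Thus $\mathcal A_s$ implies $\mathcal A_{s+H}$, and $\mathcal A_{t_0}$ implies $\mathcal A_{t_1}$. The final loads are at most $1+4\eta+\beta/2\le1+\beta$. In the bipartite case all histories are walks, so the sides remain equally populated. This proves Proposition~\ref{prop:block}.\qed

\section{Obtaining an exact coupling}\label{sec:exact}

\subsection{The dual problem}

Fix a horizon $T^*$. Let $\Omega$ be the finite set of $k$-tuples of walks of length $T^*$ which start from our initial configuration and satisfy \eqref{eq:avoid} for $t\ge2$. It suffices to find, for each $T^*$, a law on $\Omega$ under which every walker is a simple random walk. Shifting time by $\lfloor T^*/2\rfloor$ and taking a subsequential limit then gives a SAC.

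Such a law exists exactly when $0$ is in the convex hull of the vectors
\[
\Big(\1\{X^i_{[0,t]}=\gamma\}\big(\1\{X^i_{t+1}=y\}-P(\gamma_t,y)\big)\Big)_{i,t,\gamma,y},\qquad X\in\Omega .
\]
By separation, it is enough to prove the following.

\begin{prop}\label{prop:dual}
Let $r_i(\gamma,y)$ be real \emph{rewards}, defined for histories ending at times $t<T^*$, with $\sum_yP(\gamma_t,y)r_i(\gamma,y)=0$. Then some random element of $\Omega$ has
\[
\E\sum_{i,t}r_i(X^i_{[0,t]},X^i_{t+1})\ge0 .
\]
\end{prop}

Set the rewards to zero from time $T^*$ on. Let $\sigma_i(t)=\max_{y\sim X^i_t}|r_i(X^i_{[0,t]},y)|$ be the \emph{stake} of walker $i$ at time $t$. Put $\kappa=\rho^2$ and $R=\rho^{-20}$. Note that $N=\rho^{-o(1)}$ and $\tau=R^{-\Omega(n)}$.

\subsection{The strategy}

Fix a block $b$ and the state $\omega=\omega_{t_0-H}$. The decision to reroute at this state belongs to the plan of the preceding block, and has been made; before block $0$ nobody is rerouted. We define a \emph{base rule} for the block and a correction $U_b$.
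\begin{itemize}
\item If nobody has just been rerouted, the base rule is $P,P,\dots$ and $U_b=\kappa\sum_i\sigma_i(t_0)$.
\item If walker $j$ has just been rerouted to stand at $y_0$ at time $t_0$, the base rule is $P^{y_0},P,P,\dots$ and $U_b=\kappa\sigma_j(t_0)-\sum_{i\ne j}\sigma_i(t_0)$.
\end{itemize}
Write $\Prob_\gamma$ and $\E_\gamma$ for the base rule started from a prefix $\gamma$. Let $f_i$ be the reward of walker $i$ in the block, minus its expectation under the base rule given the walker's history up to $t_0$. Put
\[
F_i=f_i+\kappa\sigma_i(t_1),\qquad Y_i=|f_i|+\sigma_i(t_1),\qquad S=\max_{i,\gamma}\E_\gamma\big[|f_i|+\kappa\sigma_i(t_1)\big],
\]
where the maximum is over admissible prefixes.

The expectation subtracted in $f_i$ has absolute value at most $\sigma_i(t_0)$. It is zero in the first case, and also for $i=j$ in the second, since $y_0$ is not its own neighbor. For those walkers the first reward is the conditional expectation of $f_i$ given the first move, so $\sigma_i(t_0)\le NS$. Thus, when all prefixes are admissible,
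\begin{equation}\label{eq:account}
(\text{total reward in block }b)-U_b\ge\sum_if_i-\kappa N^2S .
\end{equation}
Our aim is a collision-free process $\Prob^*$ with admissible prefixes such that, in every block,
\begin{equation}\label{eq:goal}
\E^*\Big[\sum_if_i+U_{b+1}\Bigm|\omega\Big]\ge\kappa N^2S .
\end{equation}
This implies Proposition~\ref{prop:dual}. Indeed, by \eqref{eq:account} the expected reward in block $b$ is then at least $\E^*[U_b-U_{b+1}]$, while $U_0\ge0$ and $U_b=0$ beyond the horizon.

If $S=0$, everybody follows the base rule, nobody is rerouted, and \eqref{eq:goal} is trivial. Otherwise rescale the rewards so that $S=1$. There are two cases.

\paragraph{Light blocks.} Suppose that $\Prob_\gamma(F_i\ge x)<x^{-2}$ for all $i$, all admissible $\gamma$ and all $x\ge R$. Put $x=R$. Everybody follows the base rule, with one exception. Let $(i_*,\gamma_*)$ attain $S$. After the prefix $\gamma_*$, walker $i_*$ follows the law with density $1+\chi/2$ with respect to $\Prob_{\gamma_*}$, where $\chi$ is given by \eqref{eq:sign} for $f_{i_*}$ minus its median. Its transition probabilities are within a factor $3$ of the base rule, so this rule is allowed.

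For a centered variable $f$ we have $\E|f-\operatorname{med}f|\ge\frac12\E|f|$. Hence the mean of $F_{i_*}$ after $\gamma_*$ is now at least $1/4$. After every other admissible prefix of every walker, the mean of $F_i$ is nonnegative. Nobody is rerouted at time $t_1-H$.

\paragraph{Heavy blocks.} Otherwise $\Prob_{\gamma_*}(F_{i_*}\ge x)\ge x^{-2}$ for some $i_*$, some admissible $\gamma_*$ and some $x\ge R$. View a continuation of $\gamma_*$ as a set of points $(t,v)$ with $t_0\le t\le t_1$. By the pigeonhole principle, we can prescribe its points at times $t_0+1$ and $t_1-H,\dots,t_1$ so that the set $\mathcal P$ of continuations with these points and with $F_{i_*}\ge x$ has probability at least $x^{-3}$.

Let $J'$ be a maximal set of points at times in $[t_0+2,t_1-H-1]$ which is contained in the path with probability at least $d^{-|J'|/2}$ under $\Prob_{\gamma_*}(\,\cdot\mid\mathcal P)$. That probability is at most $x^3d^{-|J'|}$, so $|J'|\le\log x$. Let $J$ consist of $J'$, the prescribed points and the point at time $t_0$. Then $|J|\le2\log x$.

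Condition the path to lie in $\mathcal P$ and to contain $J$. By maximality, its remaining, \emph{free}, points contain any given set of size $a$ with probability at most $d^{-a/2}$. Let
\[
A=\{(t',v):(t,v)\text{ is a free point},\ |t'-t|\le1\}.
\]
Any set of $a$ points has at least $a/3$ members whose times are congruent modulo $3$. It therefore lies in $A$ with probability at most $(3d^{-1/2})^{a/3}\le(2n^{-20})^a$. Also $|A|\le3T$ and $\log T=O(n)$. By the spread lemma, with probability at least $1/2$ the marks at times in $[t_0+1,t_1-H]$ contain a possible value of $A$. In that case we call a corresponding path a \emph{route}. These marks are independent of everything up to time $t_0$.

For $t_0<t\le t_1$ let $B_t=\{v:(t',v)\in J\text{ for some }|t'-t|\le1\}$. Add $y_0$ to $B_{t_0+1}$ if there is such a vertex. Since $J$ has at most one point at each time, Lemma~\ref{lem:obst} applies. All walkers, including $i_*$, are given the resulting rule $(K_t)$. It agrees with $P$ in all but at most $5|J|$ steps. Its density with respect to the base rule is therefore at most
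\begin{equation}\label{eq:density}
(1+20/d)^{5|J|}\le x^{1/10}.
\end{equation}

At time $t_1-H$ we reroute $i_*$ along a route, provided that three things have happened: the walker has followed $\gamma_*$; the vertex prescribed for time $t_0+1$ was marked at time $t_0$; and a route exists. If $\omega$ is regular, this has probability at least $\rho/2$ by Proposition~\ref{prop:block}(b).

When the steps of this block and the preceding one are smooth, rerouting creates no collision. The other walkers stay off each free point at the three relevant times, because marked points are not offered. They stay off the points of $J$ at the relevant times in $(t_0,t_1]$ by the choice of $B_t$. At time $t_0$ they are not at the route's vertex for time $t_0+1$, because that vertex is marked and differs from $y_0$. At time $t_1+1$ they avoid the endpoint of the route, because every rule of the next block is absolutely continuous with respect to its base rule.

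\subsection{The strategy yields a SAC}

Say that block $b$ \emph{fails}, and write $\mathcal E_b$ for this event, if one of its steps is not smooth, or $\omega_{t_1-H}$ is not regular, or the configuration at $t_1$ is not even, or $S\neq0$ and some simulated path has $Y_i>x^{1/2}R^{10}$. Put $\mathcal E_{-1}=\emptyset$. If block $b-1$ does not fail, then all prefixes for block $b$ are admissible.

Under its rule and after an admissible prefix, $Y_i$ has mean at most $x^{1/10}/\kappa$. So Proposition~\ref{prop:block}(a),(c) and Markov's inequality give, for regular $\omega$,
\begin{equation}\label{eq:fail}
\Prob(\mathcal E_b\setminus\mathcal E_{b-1}\mid\omega)\le\tau+k\big(x^{-2/5}R^{-10}/\kappa+\tau\big)\le R^{-9}.
\end{equation}

We now remove the failures. Use the checkpoints $-H,0,T-H,T,2T-H,\dots$, with the following notion of a \emph{good} state:
\begin{itemize}
\item $\omega_{bT-H}$ is good if $\Prob(\mathcal E_{b-1}\mid\omega_{bT-H})\le R^{-3}$;
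\item $\omega_{bT}$ is good if $\mathcal E_{b-1}$ has not occurred and $\Prob(\mathcal E_b\mid\omega_{bT})\le R^{-6}$.
\end{itemize}
The state $\omega_{-H}$ is good, and good states of the first kind are regular. By \eqref{eq:fail} and Markov's inequality, a good checkpoint is followed by a good checkpoint with probability at least $1-2R^{-3}$.

Define $\Prob^*$ by conditioning each transition between checkpoints to end in a good state. Under $\Prob^*$ no block fails, so the trajectories belong to $\Omega$. Given a good $\omega=\omega_{t_0-H}$, the law of $\omega_{t_1}$ under $\Prob^*$ has density at most $1+6R^{-3}$ with respect to the simulation. It remains to verify \eqref{eq:goal} with $S=1$. All expectations below are conditional on $\omega$.

\paragraph{Light blocks.} Here $\sum_if_i+U_{b+1}=\sum_iF_i$. Let $F_i'=\min(F_i,R)$ if the prefix of $i$ is admissible and $Y_i\le R^{21/2}$, and let $F'_i=0$ otherwise. Under $\Prob^*$ we have $F_i\ge F'_i$.

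Suppose first that the rule is followed exactly after $t_0$. The tail assumption and the bound on the mean of $Y_i$ show that passing from $F_i\1\{\text{the prefix is admissible}\}$ to $F_i'$ lowers the mean by $O(1/R)$. Also $|F_i'|$ has mean $O(1)$. By Proposition~\ref{prop:block}(a), passing to the simulation changes these means by $O(\tau R^{11})$. Passing to $\Prob^*$ costs $O(R^{-2})$, because $F_i'\le R$ and the density is at most $1+6R^{-3}$. The prefix $\gamma_*$ has probability at least $\rho$. Altogether
\[
\E^*\sum_iF_i\ge\rho/4-O(k/R)\ge\kappa N^2 .
\]

\paragraph{Heavy blocks.} Evaluate the $Y_i$ on the simulated paths. The definition of $U_{b+1}$ and the choice of the route give
\[
\sum_if_i+U_{b+1}\ge x\,\1\{i_*\text{ is rerouted}\}-\sum_iY_i .
\]
Under $\Prob^*$, rerouting has probability at least $\rho/2-6R^{-3}\ge\rho/3$. Under $\Prob^*$ we also have $Y_i\le x^{1/2}R^{10}$, so \eqref{eq:density} and Proposition~\ref{prop:block}(a) give
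\[
\E^*Y_i\le2\big(x^{1/10}/\kappa+\tau x^{1/2}R^{10}\big)\le x^{1/2}.
\]
The left-hand side of \eqref{eq:goal} is thus at least $\rho x/3-kx^{1/2}$. Since $x\ge\rho^{-20}$, this exceeds $1\ge\kappa N^2$.

This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:dual} and Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{AHMWW} O. Angel, A. E. Holroyd, J. Martin, D. B. Wilson and P. Winkler, Avoidance coupling, \emph{Electron. Commun. Probab.} 18 (2013), no. 58.

\bibitem{BP} E. Bates and M. Podder, Avoidance couplings on non-complete graphs, arXiv:2001.11524.

\bibitem{BS} E. Bates and L. Sauermann, An upper bound on the size of avoidance couplings, arXiv:1712.00210.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Disorder, entropy and harmonic functions, \emph{Ann. Probab.} 43 (2015), 2332--2373.

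\bibitem{BSVW} J. Blikstad, O. Svensson, R. Vintan and D. Wajc, Online edge coloring is (nearly) as easy as offline, \emph{Proc. STOC} (2024).

\bibitem{F} O. N. Feldheim, Monotonicity of avoidance coupling on $K_N$, arXiv:1410.5032.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{I} E. J. Infeld, Uniform avoidance coupling of simple random walks, arXiv:1610.03418.

\end{thebibliography}

\end{document}
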